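# Twisted Levi stratifications of Moy–Prasad quotients in arbitrary residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Yang stratified the Moy–Prasad quotients of a reductive group over $k((t))$ by twisted Levi subgroups and computed the strata as quotient stacks. He assumed that the group is tamely ramified and that $\operatorname{char}k$ does not divide the order of the Weyl group. We remove both assumptions. Our theorem holds for every connected reductive group, in equal or mixed characteristic, at every depth, and for both the Lie algebra and its dual. The proof replaces the Jordan decomposition by a canonical torus in the stabilizer of a vector.

## 1. Introduction

Let $F$ be a complete discretely valued field with algebraically closed residue field $k$ of characteristic $p\ge0$. Its valuation $\omega$ is normalized by $\omega(F^\times)=\mathbb Z$ and extended to $\overline F$. Let $G$ be a connected reductive $F$-group with extended building $\mathcal B(G)$, and let $V$ be $\mathfrak g$ or $\mathfrak g^*$. For $x\in\mathcal B(G)$ and $r\in\mathbb R$ put
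$$\mathsf V=V_{x,r}/V_{x,r+},\qquad \mathsf G=G_x/G_{x,0+}.$$
Here $G_x$ is the stabilizer of $x$ in $G(F)$, so $\mathsf G$ is a possibly disconnected reductive $k$-group. Our conventions for the filtration are in §2.

### 1.1. Known results

The best previous result on the stack $[\mathsf V/\mathsf G]$ is the main theorem of Yang [Y, Theorem 3.19]. It assumes:

* $F=k((t))$ and $V=\mathfrak g$;
* $G$ splits over a tame extension;
* $p$ does not divide the order of the absolute Weyl group $W$.

Yang labels each semistable vector by the centralizer of a suitable semisimple element of $\mathfrak g$. He then identifies each stratum of $[\mathsf V/\mathsf G]$ with a disjoint union of generic loci for twisted Levi subgroups, modulo normalizers.

Under the last two hypotheses, Fintzen [F2] extracts twisted Levi subgroups from representations of $p$-adic groups. Related constructions are the polar partition of Ngô–Yun [NY] and the parameters of Chen–DeBacker–Tsai [CDT]. The small-characteristic constructions of [FS] and [Ta] take a tame twisted Levi subgroup and generic data as input. I know of no earlier version of Yang's theorem that covers $p\mid\#W$ or wildly ramified groups in general.

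There are real obstacles in these cases. Semistable vectors occur at depths with denominator divisible by $p$, and their lifts have many different wild centralizers (§7). Also, Jordan decompositions in $\mathfrak g^*$ need not be unique [ST].

### 1.2. Definitions

A torus is *tame* if it splits over a tamely ramified extension. A *tame Levi subgroup* of $G$ is the centralizer $M$ of a tame $F$-torus. If $G$ is tamely ramified, these are the usual tame twisted Levi subgroups. Let $A_M$ be the largest tame central torus of $M$, so $M=Z_G(A_M)$. The zero and nonzero weights of $A_M$ give decompositions
$$\mathfrak g=\mathfrak m\oplus\mathfrak m^\perp,\qquad V=V_M\oplus V_M^\perp,$$
where $V_M$ is $\mathfrak m$ or $\mathfrak m^*$. For $X\in V$ define $\delta_X:\mathfrak g\to V$ by $\delta_X(Y)=Y\cdot X$.

Write $\operatorname{gr}_s$ for the graded pieces of the filtrations at $x$. If $X\in V_{x,r}$ has image $v=\overline X\in\mathsf V$, then $\delta_X$ induces maps $\delta_v:\operatorname{gr}_s\mathfrak g\to\operatorname{gr}_{s+r}V$ that depend only on $v$.

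Let $\mathcal L_x$ be the set of tame Levi subgroups $M$ with $x\in\mathcal B(M)$. For $M\in\mathcal L_x$ put
$$\mathsf V_M=\operatorname{gr}_rV_M,\qquad \mathsf N_M=(N_G(M)(F)\cap G_x)/M_{x,0+}.$$
The space $\mathsf V_M$ is the Moy–Prasad quotient for $M$, and $\mathsf N_M$ is a smooth subgroup of $\mathsf G$ (Lemma 5.1).

* The *regular locus* $\mathsf V_M^{\rm reg}$ consists of the $v\in\mathsf V_M$ for which $\delta_v:\operatorname{gr}_s\mathfrak m^\perp\to\operatorname{gr}_{s+r}V_M^\perp$ is bijective for all $s$. It is open in $\mathsf V_M$, since only finitely many $s$ modulo $\mathbb Z$ matter.
* A vector of $\mathsf V$ is *primitive* if it lies in no $\mathsf V_M^{\rm reg}$ with $M\ne G$.
* The *generic locus* $\mathsf V_M^{\rm gen}$ consists of the vectors of $\mathsf V_M^{\rm reg}$ that are primitive for the group $M$.

We order the $G(F)$-conjugacy classes of tame Levi subgroups by inclusion up to conjugacy. Locally closed subsets carry their reduced structure.

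### 1.3. Results

Theorems A and B make no assumption on $G$, $p$, $x$ or $r$.

**Theorem A.**

1. *Every $v\in\mathsf V$ lies in $\mathsf V_M^{\rm gen}$ for some $M\in\mathcal L_x$, unique up to $G_{x,0+}$-conjugacy. Call the $G(F)$-class of $M$ the type of $v$.*
2. *The set $\mathcal L_x/G_x$ is finite. For each tame Levi subgroup $M_0$, the locus $\mathsf V^{\ge M_0}$ of vectors of type $\ge M_0$ is closed, and $\mathsf V^{\le M_0}$ is open. The type is constant on the fibres of $\mathsf V\to\mathsf V/\!/\mathsf G$.*
3. *Let $\Sigma$ be a set of representatives for the $G_x$-classes of $G(F)$-conjugates of $M_0$ in $\mathcal L_x$. The map $\coprod_{M\in\Sigma}[\mathsf V_M^{\rm reg}/\mathsf N_M]\to[\mathsf V^{\le M_0}/\mathsf G]$ is étale and surjective. Its base change to the stratum of type $M_0$ is an isomorphism of Artin stacks*
$$\coprod_{M\in\Sigma}[\mathsf V_M^{\rm gen}/\mathsf N_M]\ \xrightarrow{\ \sim\ }\ [\mathsf V^{=M_0}/\mathsf G].$$

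In §7 we check that under Yang's hypotheses this recovers his strata, his generic loci and his theorem.

The next theorem lifts the stratification to $V$ and makes it independent of $x$. For $X\in V_M$, let $d_M(X)$ be the valuation of the determinant of $\delta_X:\mathfrak m^\perp\to V_M^\perp$, measured with the Moy–Prasad norms at any point of $\mathcal B(M)$. The choice of point does not matter (§4). For $V=\mathfrak g$ it is simply $\omega(\det(\operatorname{ad}X\mid\mathfrak g/\mathfrak m))$.

**Theorem B.** *For $X\in V_{x,r}$ there is a tame Levi subgroup $M_X$ such that the following are equivalent for every tame Levi subgroup $M$:*

* (i) *$X\in V_M$ and $d_M(X)=r\dim(G/M)$;*
* (ii) *$X\in V_M$, $M\in\mathcal L_x$ and $\overline X\in\mathsf V_M^{\rm reg}$;*
* (iii) *$M\supseteq M_X$.*

*Moreover $\overline X\in\mathsf V_{M_X}^{\rm gen}$. By (i), $M_X$ depends only on $X$ and $r$.*

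For tamely ramified groups we compute $M_X$ for every $p$. Over $\overline F$, fix a maximal torus $T$, with root system $\Phi$, and a Borel subgroup containing it. Any $X$ is conjugate to some $X_0+X_+$, with $X_0\in V^T$ and $X_+$ in the positive root spaces (§6). Let $\langle\alpha,X_0\rangle$ mean $d\alpha(X_0)$ if $V=\mathfrak g$, and $X_0(d\alpha^\vee(1))$ if $V=\mathfrak g^*$.

**Theorem C.** *Suppose $G$ is tamely ramified and $X\in V_{x,r}$. The formation of $M_X$ commutes with every finite extension of $F$, including wild and inseparable ones. Over $\overline F$, the group $M_X$ is conjugate to the Levi subgroup with roots*
$$\Phi\cap\mathbb Q\Phi_0,\qquad\text{where }\Phi_0=\{\alpha\in\Phi:\omega\langle\alpha,X_0\rangle>r\}.$$
*In particular, $\overline X$ is primitive if and only if $\Phi_0$ spans $\mathbb Q\Phi$.*

Thus for such $G$, allowing wild twisted Levi subgroups in (i) would give no further reduction.

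**Corollary D.** *Let $G$ be a tamely ramified connected reductive group over a nonarchimedean local field $F_0$, of any residue characteristic. Let $\pi$ be an irreducible smooth complex representation of $G(F_0)$ of depth $\rho>0$. Let $X\in\mathfrak g^*(F_0)_{x,-\rho}$ represent an unrefined minimal $K$-type of $\pi$. Then $M_X$, formed with $r=-\rho$ over the completed maximal unramified extension, is defined over $F_0$. Its $G(F_0)$-conjugacy class depends only on $\pi$.*

The form of Theorem A, and its last step (an étale bijection is an isomorphism), come from [Y]. The successive approximation in Proposition 3.4 is modelled on the arguments for generic elements in [Ad] and [Yu]. The implication (i)⇒(ii) is analogous to a result of Kim–Murnaghan on good elements [KM]. Lemma 5.2 uses Richardson's tangent space argument [Ri]. The main new ingredient is Proposition 3.2.

## 2. Background from Bruhat–Tits theory

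We use the standard theory of [BT, §4] and [KP]. In §§2–3, $K$ is a finite extension of $F$ with ring of integers $\mathcal O$, and $x\in\mathcal B(G,K)$.

### 2.1. Norms

We write ultrametric norms additively. Every norm $\nu$ on a finite-dimensional $K$-space $P$ has an orthogonal basis. It defines lattices $P_s=\{\nu\ge s\}$ and $P_{s+}=\{\nu>s\}$, and norms on $P^*$ and $\det P$. Suppose $f:P\to P'$ is a linear map of $n$-dimensional normed spaces that raises norms by at least $r$. Using orthogonal bases one sees that
$$\operatorname{gr}f\text{ is bijective}\iff f(P_s)=P'_{s+r}\text{ for all }s\iff\nu(\det f)=rn.\tag{2.1}$$

### 2.2. The Moy–Prasad norm

Let $\mathcal G_x$ be the smooth affine $\mathcal O$-model of $G_K$ with $\mathcal G_x(\mathcal O)=G(K)_x$. Let $R$ be the unipotent radical of the identity component of its special fibre. Put $\mathsf G^K=\mathcal G_{x,k}/R$. The group $G(K)_{x,0+}$ is the preimage of $R(k)$.

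The group $G_K$ is quasi-split. Let $S$ be a maximal split torus whose apartment contains $x$, and let $T=Z_G(S)$. Choose a Chevalley–Steinberg system $(e_\alpha)$ over a splitting field $L$, with root homomorphisms $u_\alpha$. It identifies the apartment with $X_*(S)_{\mathbb R}$.

The root group of a multipliable relative root $a$ consists of the pairs $(c,d)$ in a certain separable quadratic extension with $d+\bar d=c\bar c$. With $l$ ranging over that extension, put
$$\epsilon_a=-\tfrac12\max\{\omega(l):l+\bar l=1\}\ge0.$$
For the other relative roots and for $a=0$, put $\epsilon_a=0$. Write $\epsilon_\alpha=\epsilon_{\alpha|S}$. These numbers all vanish if $p\ne2$ or $G$ is tamely ramified.

The Moy–Prasad norm is the restriction to $\mathfrak g(K)$ of the following norm on $\mathfrak g(L)$, where $Y\in\mathfrak t(L)$:
$$\nu_x\Big(Y+\sum c_\alpha e_\alpha\Big)=\min\Big\{\min_{\chi\in X^*(T)}\omega(d\chi(Y)),\ \min_\alpha\big(\omega(c_\alpha)+\alpha(x)-\epsilon_\alpha\big)\Big\}.\tag{2.2}$$
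We give $\mathfrak g^*$ the dual norm. For general wild tori several filtrations are in use, and (2.2) fixes the one defined by absolute characters. For tamely ramified, simply connected or adjoint groups it is the usual filtration.

The $S$-weight decomposition is orthogonal. The norm restricts to the Moy–Prasad norm of each Levi subgroup containing $S$. The description of the root group schemes and of the special fibre in [BT, §§4.3, 4.6] gives, for every relative root $a$,
$$(\operatorname{Lie}\mathcal G_x)_a=(\mathfrak g(K)_{x,0})_a,\qquad(\operatorname{Lie}\mathsf G^K)_a=(\operatorname{gr}_0\mathfrak g(K))_a.\tag{2.3}$$
We never need the analogous statements in weight zero.

We include a proof of the following standard lemma in order to cover wild groups.

**Lemma 2.1.** *The norms (2.2) extend to a $G(K)$-equivariant family on the building. We have $\nu_x(Y\cdot X)\ge\nu_x(Y)+\nu_x(X)$ for $Y\in\mathfrak g(K)$ and $X\in V(K)$. The group $G(K)_{x,0+}$ acts trivially on $\operatorname{gr}V(K)$.*

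*Proof.* By duality we may take $V=\mathfrak g$. On a component of type $BC_n$, the function $\epsilon$ is a nonnegative constant times the parity of the coordinate sum. On other components it is zero. Hence $\epsilon_{\beta+j\alpha}\le\epsilon_\beta+j\epsilon_\alpha$ whenever $j\geq 0$ and the indices are roots or zero.

The Chevalley relations now give the bracket inequality. They also show that $\operatorname{Ad}u_\alpha(c)-1$ raises norms by at least $s$ whenever $\nu_x(ce_\alpha)\ge s\ge0$.

Every element of the Bruhat–Tits group $U_{a,x,s}$, $s\geq0$, is a product of such $u_\alpha(c)$. This is clear for non-multipliable $a$. For multipliable $a$, membership of $(c,d)$ means $\frac12\omega(d)+a(x)\ge s$. If $c\neq0$, then $d/(c\bar c)$ has trace one, so $\omega(c)-\epsilon_a\ge\frac12\omega(d)$, as required.

Formula (2.2) is $N_G(S)(K)$-equivariant, and $G(K)_x$ is generated by $N_G(S)(K)_x$ and the $U_{a,x,0}$. This proves equivariance. Finally, $G(K)_{x,0+}$ is generated by the $U_{a,x,0+}$ and by elements of $T(K)$ whose character values are principal units. All of these act trivially on the associated graded space. ∎

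Since $\mathcal G_x$ is smooth and $k$ is algebraically closed, it follows that $\mathcal G_x$ acts algebraically on each lattice $V(K)_{x,s}$, and that $\mathsf G^K$ acts on $\operatorname{gr}V(K)$. Under (2.3), the differentials of the orbit maps are $\delta_X$ and $\delta_v$.

### 2.3. Tori

An *$x$-torus* is a subtorus $A$ of a maximal $K$-split torus whose apartment contains $x$. Equivalently, $A$ is split and $x\in\mathcal B(Z_G(A),K)$. It extends to a closed split torus $\mathcal A\subset\mathcal G_x$. The special fibre of $\mathcal A$ maps isomorphically onto a torus $\overline A\subset\mathsf G^K$, the *reduction* of $A$.

**Lemma 2.2.**

* (a) *Every torus of $\mathsf G^K$ is the reduction of an $x$-torus.*
* (b) *Two homomorphisms $\mathbb G_{m,\mathcal O}^n\to\mathcal G_x$ that induce the same map to $\mathsf G^K$ are $G(K)_{x,0+}$-conjugate.*
* (c) *If $A$ is an $x$-torus and $M=Z_G(A)$, then $\mathsf M^K=Z_{\mathsf G^K}(\overline A)$ and $N_G(A)(K)\cap G(K)_{x,0+}=M(K)_{x,0+}$.*

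*Proof.* (a) The torus $\overline S$ is maximal in $\mathsf G^K$, and $G(K)_x$ surjects onto $\mathsf G^K(k)$.

(b) The special fibres give two maximal tori of the connected solvable group $\mathbb G_m^n\times_{\mathsf G^K}\mathcal G_{x,k}$. So they are $R(k)$-conjugate, and we may assume they are equal. Over a complete noetherian local ring, homomorphisms from a torus to a smooth affine group with equal special fibres are conjugate by an element reducing to $1$ [SGA3, IX, §7].

(c) The centralizer of $\mathcal A$ in $\mathcal G_x$ is smooth and affine with $\mathcal O$-points $M(K)_x$, so it is the model of $M$ at $x$. Its special fibre is an extension of the reductive group $Z_{\mathsf G^K}(\overline A)$ by the smooth connected unipotent group $Z_R(\mathcal A_k)$. This identifies $\mathsf M^K$ and gives $M(K)\cap G(K)_{x,0+}=M(K)_{x,0+}$. An element of $G(K)_{x,0+}$ normalizing $A$ acts trivially on $X^*(A)=X^*(\overline A)$, so it lies in $M$. ∎

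### 2.4. Tame descent

Let $E/F$ be a finite tame extension. Its Galois group $\Gamma$ is cyclic, of order invertible in $k$, and $\mathcal B(G)=\mathcal B(G,E)^\Gamma$ [Pr]. For $x\in\mathcal B(G)$, the group $\Gamma$ acts on $\mathsf G^E$ by $k$-automorphisms.

**Lemma 2.3.** *Let $x\in\mathcal B(G)$.*

* (a) *The norm on $V(E)$ is the scalar extension of the norm on $V$. Hence $\operatorname{gr}V(E)=\operatorname{gr}V\otimes_{\operatorname{gr}F}\operatorname{gr}E$ and $\operatorname{gr}V=(\operatorname{gr}V(E))^\Gamma$.*
* (b) *We have $H^1(\Gamma,G(E)_{x,0+})=1$, $G_{x,0+}=G(E)_{x,0+}^\Gamma$ and $\mathsf G=(\mathsf G^E)^\Gamma$.*

*Proof.* (a) The $\epsilon_\alpha$ are the same over $F$ and $E$. Indeed, if $p=2$ then $[E:F]$ is odd, so the quadratic extensions remain quadratic. An element of trace one can then be averaged over a Galois group of odd order without lowering its valuation.

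So the norm on $\mathfrak g(E)$ restricts to the norm on $\mathfrak g$. Write $E=F(\varpi^{1/e})$ for a uniformizer $\varpi$. The decomposition $\mathfrak g(E)=\bigoplus_{i=0}^{e-1}\varpi^{i/e}\mathfrak g$ is orthogonal, because its projectors lie in $\mathcal O_F[\Gamma]$. This proves (a) for $\mathfrak g$, and hence for $\mathfrak g^*$.

(b) If $\Gamma$ acts on a smooth connected unipotent $k$-group $U$, then $H^1(\Gamma,U(k))=1$ and $U^\Gamma$ is connected. This follows by averaging on the quotients of the derived series. Applying the same averaging to the congruence quotients and using completeness gives the first claim.

Fixed points of $\Gamma$ preserve smoothness, and reductivity of the identity component [CGP, A.8.10, A.8.12]. So $(\operatorname{Res}_{\mathcal O_E/\mathcal O_F}\mathcal G_x)^\Gamma$ is smooth and affine with integral points $G_x$. It is therefore the model over $F$. The special fibre of the Weil restriction is an extension of $\mathsf G^E$ by a smooth connected unipotent group. Taking $\Gamma$-fixed points gives the other two claims. ∎

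If $E$ splits $A_M$, we identify $\mathcal B(M)$ with $\mathcal B(M,E)^\Gamma\subset\mathcal B(G)$. By (a), for $M\in\mathcal L_x$ the decomposition $V=V_M\oplus V_M^\perp$ is orthogonal, and the induced norm on $V_M$ is its Moy–Prasad norm.

## 3. The canonical torus

In this section $H=\mathsf G^K$ and $v\in\operatorname{gr}_rV(K)$.

A torus $B\subset H$ is *$v$-regular* if it fixes $v$ and acts trivially on the kernel and cokernel of
$$\delta_v:\operatorname{gr}\mathfrak g(K)\to\operatorname{gr}V(K).$$
Equivalently, $B$ fixes $v$ and $\delta_v$ is bijective in every nonzero $B$-weight. Subtori of $v$-regular tori are $v$-regular.

**Lemma 3.1.** *Let $C$ be an affine group scheme of finite type over a field, not necessarily smooth. A split torus $B\subset C$ that acts trivially on $\operatorname{Lie}C$ centralizes $C^\circ$.*

*Proof.* Let $\mathfrak n$ be the maximal ideal of the local ring of $C$ at $1$. The torus acts trivially on $\mathfrak n/\mathfrak n^2$, hence on every $\mathfrak n^i/\mathfrak n^{i+1}$. So a function of nonzero weight has germ in $\bigcap_i\mathfrak n^i=0$. Such functions generate the ideal of $Z_C(B)$. Hence $Z_C(B)$ is an open subgroup. ∎

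Let $C_v$ be the scheme-theoretic stabilizer of $v$ in $H\times\mathbb G_m$, where $\mathbb G_m$ acts by scaling. The second factor is needed only in §6.

**Proposition 3.2.** *Every $v$-regular torus centralizes $C_v^\circ$. There is a $v$-regular torus $B_v$ containing all the others.*

*Proof.* Let $B$ be $v$-regular. A vector of nonzero $B$-weight in $\operatorname{Lie}C_v$ lies in $\operatorname{Lie}H$ and kills $v$. By Lemma 2.2(a) and (2.3), it is a vector of nonzero weight in $\ker\delta_v$, so it is zero. Lemma 3.1 gives the first claim.

In particular, any two $v$-regular tori commute. Their product is a torus that fixes $v$ and acts trivially on the kernel and cokernel of $\delta_v$. So a $v$-regular torus of maximal dimension contains all the others. ∎

To lift $B_v$ we use the following facts from [CGP, §2.1]. Let $\lambda$ be a cocharacter of a smooth affine group $\mathcal H$ over a ring. Then
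$$U_{\mathcal H}(\lambda)=\{g:\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}=1\}$$
is a smooth closed subgroup, compatible with base change. Its Lie algebra is the positive-weight part $(\operatorname{Lie}\mathcal H)^{>0}$.

**Lemma 3.3.** *Let the base ring be $k$ or $\mathcal O$. Let $P$ be a finite free representation of $\mathcal H$, and let $w\in P$ be fixed by $\lambda$. Suppose that $Y\mapsto Y\cdot w$ is a bijection $(\operatorname{Lie}\mathcal H)^{>0}\to P^{>0}$. Then*
$$U_{\mathcal H}(\lambda)\to P^{>0},\qquad u\mapsto uw-w,$$
*is an isomorphism of schemes.*

*Proof.* The map lands in $P^{>0}$ because $\lambda(t)uw\to w$. It is $\mathbb G_m$-equivariant. Both coordinate rings are nonnegatively graded, with the base ring in degree zero. By hypothesis, the map on coordinate rings is bijective on the augmentation ideals modulo their squares. By induction on the degree, it is surjective.

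So our morphism is a closed immersion between smooth schemes of the same relative dimension. The target is integral, so it is an isomorphism. ∎

**Proposition 3.4.** *Let $X\in V(K)_{x,r}$ lift $v$, and let $B$ be $v$-regular. There is a unique $x$-torus that fixes $X$ and has reduction $B$.*

*Proof. Existence.* Choose an $x$-torus $A$ with $\overline A=B$. Choose $\lambda\in X_*(A)$ that pairs nontrivially with every nonzero weight of $A$ in $\mathfrak g$. Write $X=X_-+X_0+X_+$ according to the sign of the $\lambda$-weights. Since $B$ fixes $v$, the element $X_0$ lifts $v$, and $X_\pm\in V(K)_{x,s}$ for some $s>r$.

By (2.1) and (2.3), Lemma 3.3 applies to $\mathcal G_x$, the lattice $V(K)_{x,r}$, the vector $X_0$ and the cocharacters $\pm\lambda$. It gives $u_\pm\in U_{\mathcal G_x}(\pm\lambda)(\mathcal O)$ with
$$u_\pm X_0=X_0+X_\pm .$$
The images of $u_\pm$ in $U_H(\pm\lambda)$ fix $v$. They are therefore trivial, by Lemma 3.3 over $k$. So $u_\pm\in G(K)_{x,0+}$, and Lemma 2.1 gives
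$$u_-u_+X_0=X_0+X_-+u_-X_+\equiv X\pmod{V(K)_{x,s+}}.$$

Thus $(u_-u_+)^{-1}X$ is a lift of $v$ whose components of nonzero weight lie in $V(K)_{x,s+}$. Repeat the construction with this lift. The jumps of the filtration are discrete, so $s$ tends to infinity. The successive $u_\pm$ tend to $1$, because each map supplied by Lemma 3.3 is an isomorphism of $\mathcal O$-schemes sending $1$ to $0$.

In the limit we get $g\in G(K)_{x,0+}$ such that $A$ fixes $gX$. The torus $g^{-1}Ag$ has the required properties.

*Uniqueness.* Let $A$ and $A'$ be two such tori. By (2.1), $\delta_X$ is bijective in each nonzero $A$-weight. So $A$ acts trivially on $\ker\delta_X$, which is the Lie algebra of the stabilizer of $X$ in $G_K$. By Lemma 3.1, $A$ commutes with $A'$.

Parametrize the two tori by homomorphisms $i,i':\mathbb G_{m,\mathcal O}^n\to\mathcal G_x$ that induce the same map to $H$. Then $t\mapsto i'(t)i(t)^{-1}$ is a homomorphism inducing the trivial map to $H$. It is trivial by Lemma 2.2(b). ∎

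## 4. Proof of Theorem B

Finite subgroups of $\mathrm{GL}_n(\mathbb Z)$ have bounded order, and $F$ has only one tame extension of each possible degree. We can therefore fix a finite tame extension $E/F$ that splits all tame $F$-tori of $G$. Put $\Gamma=\operatorname{Gal}(E/F)$ and $H=\mathsf G^E$, and apply §3 with $K=E$.

For $M\in\mathcal L_x$, let $B_M\subset H$ be the reduction of $(A_M)_E$. By Lemma 2.3(a) and Proposition 3.2, for $v\in\mathsf V$ we have
$$v\in\mathsf V_M^{\rm reg}\iff B_M\subseteq B_v.\tag{4.1}$$

**Construction of $M_X$.** Let $X\in V_{x,r}$ and $v=\overline X$. Proposition 3.4 gives a unique $x$-torus over $E$ that fixes $X$ and reduces to $B_v$. By uniqueness it is $\Gamma$-stable, so it descends to a tame $F$-torus $A_X$. Put
$$M_X=Z_G(A_X)\in\mathcal L_x.$$
The tori $A_X\subseteq A_{M_X}$ have the same fixed spaces in $\mathfrak g$ and in $V$. So $B_{M_X}$ is $v$-regular, and maximality gives
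$$A_{M_X}=A_X,\qquad B_{M_X}=B_v.\tag{4.2}$$

**(ii)⇒(iii).** By (4.1), $B_M\subseteq B_v$. Both $(A_M)_E$ and the subtorus of $(A_X)_E$ with reduction $B_M$ fix $X$. By Proposition 3.4 they coincide. Hence $A_M\subseteq A_X$ and $M\supseteq M_X$.

**(iii)⇒(ii).** The torus $A_M$ centralizes $M_X$, and in particular $A_X$. So it is a tame central torus of $M_X$, and $A_M\subseteq A_X$ by (4.2). Thus $(A_M)_E$ is an $x$-torus that fixes $X$ and has $v$-regular reduction.

**The function $d_M$ is well defined.** Any two points $y,z\in\mathcal B(M,E)$ lie in a common apartment of $M_E$. By (2.2), their norms on $\det\mathfrak m^\perp$ differ by $\sum_\alpha\alpha(z-y)$, summed over the absolute roots outside $M$. This sum is zero. The same holds for $V_M^\perp$. By Lemma 2.3(a), we may therefore compute $d_M$ at any point of $\mathcal B(M,E)$.

**(i)⇔(ii).** If $M\in\mathcal L_x$, this is (2.1). It remains to show that (i) forces $x\in\mathcal B(M)$.

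Choose a cocharacter $\lambda$ of $(A_M)_E$ with centralizer $M_E$, and let $U=U_{G_E}(\lambda)$. The Iwasawa decomposition gives $u\in U(E)$ with $z=ux\in\mathcal B(M,E)$. Then $uX\in V(E)_{z,r}$. Its components of zero and positive weight are $X$ and $uX-X$, so both lie in $V(E)_{z,r}$.

By (i), (2.1) and (2.3), Lemma 3.3 applies to $X$ at the point $z$. It gives an isomorphism of $\mathcal O_E$-schemes
$$U_{\mathcal G_z}(\lambda)\xrightarrow{\ \sim\ }V(E)_{z,r}^{>0}.$$
The $E$-point $u$ maps to the integral point $uX-X$, so $u$ is integral. Hence $u$ fixes $z$, and $x=z\in\mathcal B(M,E)^\Gamma$.

**Genericity.** We claim that for $M\in\mathcal L_x$ and $v\in\mathsf V$,
$$v\in\mathsf V_M^{\rm gen}\iff B_M=B_v.\tag{4.3}$$
By (4.1) we may assume $v\in\mathsf V_M^{\rm reg}$. The tame Levi subgroups of $M$ are those of $G$ that are contained in $M$. Let $M'\in\mathcal L_x$ be one of them. Since $\delta_v$ is already bijective on $\operatorname{gr}\mathfrak m^\perp$, the vector $v$ is regular for $M'\subseteq M$ exactly when it is regular for $M'\subseteq G$.

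If $v$ is not primitive for $M$, some $M'\subsetneq M$ therefore satisfies $B_M\subsetneq B_{M'}\subseteq B_v$. If $v$ is primitive for $M$, lift it to $X'\in V_M$. Then $M_{X'}\subseteq M$ and $v$ is regular for $M_{X'}$. So $M=M_{X'}$, and $B_M=B_v$ by (4.2).

This proves (4.3). Together with (4.2) it gives $\overline X\in\mathsf V_{M_X}^{\rm gen}$. ∎

## 5. Proof of Theorem A

We keep $E$, $\Gamma$ and $H$ as in §4, so that $\mathsf G=H^\Gamma$.

**Lemma 5.1.** *Two members $M,M'$ of $\mathcal L_x$ are $G_{x,0+}$-conjugate if and only if $B_M=B_{M'}$. The group $\mathsf N_M$ is the group of points of the smooth subgroup $N_H(B_M)^\Gamma$ of $\mathsf G$. With this structure it contains $\mathsf M=M_x/M_{x,0+}$ as an open subgroup, and*
$$\operatorname{Lie}\mathsf G/\operatorname{Lie}\mathsf N_M=\operatorname{gr}_0\mathfrak m^\perp .$$

*Proof.* Suppose $B_M=B_{M'}$. By Lemma 2.2(b), some $g\in G(E)_{x,0+}$ conjugates $A_M$ to $A_{M'}$. By Lemma 2.2(c), the cocycle $\gamma\mapsto g^{-1}\gamma(g)$ takes values in $M(E)_{x,0+}$. By Lemma 2.3(b) for $M$, we can choose $g$ to be $\Gamma$-fixed. The converse is clear.

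It follows that if the image of $g\in G_x$ normalizes $B_M$, then some element of $G_{x,0+}\,g$ normalizes $M$. So $N_G(M)(F)\cap G_x$ surjects onto $N_H(B_M)^\Gamma(k)$. The kernel is $M_{x,0+}$, by Lemma 2.2(c).

The normalizer $N_H(B_M)$ is smooth and contains $Z_H(B_M)=\mathsf M^E$ as an open subgroup. Taking $\Gamma$-invariants and using (2.3) gives the remaining claims. ∎

**Part (1)** now follows. Existence is Theorem B, and uniqueness is (4.3) together with Lemma 5.1. In particular, the type of $\overline X$ is the class of $M_X$.

**Lemma 5.2.** *The set $\mathcal L_x/G_x$ is finite.*

*Proof.* The maximal split central torus of $M_E$ is $\Gamma$-stable, so it equals $(A_M)_E$. Up to $G(E)_x$-conjugacy, $M_E$ is one of the finitely many Levi subgroups containing a fixed maximal split torus. So the tori $B_M$ lie in finitely many $H$-conjugacy classes.

The $\Gamma$-stable members of the class of $B_M$ form the smooth variety $(H/N_H(B_M))^\Gamma$. Its tangent space at a torus $B$ is $(\operatorname{Lie}H/\operatorname{Lie}N_H(B))^\Gamma$. The space $(\operatorname{Lie}H)^\Gamma$ surjects onto it, because $\#\Gamma$ is invertible in $k$. So every $\mathsf G$-orbit is open, and there are finitely many orbits. Now apply Lemma 5.1. ∎

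Consider the morphism of smooth varieties
$$\Omega:\coprod_{M\in\Sigma}\mathsf G\times^{\mathsf N_M}\mathsf V_M^{\rm reg}\to\mathsf V,\qquad[g,w]\mapsto gw.$$

**$\Omega$ is étale.** Its differential at $[1,w]$ is the identity on $\mathsf V_M$. By Lemma 5.1, the induced map on the quotients by $\mathsf V_M$ is
$$\delta_w:\operatorname{gr}_0\mathfrak m^\perp\to\operatorname{gr}_rV_M^\perp .$$
This is bijective because $w$ is regular. Equivariance gives étaleness everywhere.

**The image is $\mathsf V^{\le M_0}$.** If $w\in\mathsf V_M^{\rm reg}$, lift it to $X\in V_M$. Theorem B gives $M_X\subseteq M$. Conversely, suppose $M_X$ is contained in a conjugate $M'$ of $M_0$. Theorem B gives $M'\in\mathcal L_x$ and $\overline X\in\mathsf V_{M'}^{\rm reg}$, so $\overline X$ is in the image.

Hence $\mathsf V^{\le M_0}$ is open. The complement of $\mathsf V^{\ge M_0}$ is the union of the $\mathsf V^{\le M_1}$ with $M_1\not\ge M_0$, so $\mathsf V^{\ge M_0}$ is closed. Applied to the group $M$, this shows that $\mathsf V_M^{\rm gen}$ is closed in $\mathsf V_M^{\rm reg}$.

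**$\Omega$ is an isomorphism over $\mathsf V^{=M_0}$.** Let $[g,w]$ be a point of the piece indexed by $M$, and put $v=gw$. By (4.1), $gB_Mg^{-1}\subseteq B_v$. If $v$ has type $M_0$, both tori have dimension $\dim A_{M_0}$. So
$$gB_Mg^{-1}=B_v,\tag{5.1}$$
and $w$ is generic by (4.3). Conversely, if $w$ is generic then $v$ has type $M_0$.

The scheme $\Omega^{-1}(\mathsf V^{=M_0})$ is étale over a reduced scheme, so it is reduced. It therefore equals $\coprod_M\mathsf G\times^{\mathsf N_M}\mathsf V_M^{\rm gen}$ as a scheme.

By Lemma 5.1, equation (5.1) determines $M\in\Sigma$ and the coset $g\mathsf N_M$ from $v$. Hence it determines $[g,w]$. So over $\mathsf V^{=M_0}$ the map $\Omega$ is étale and bijective on $k$-points, and is thus an isomorphism. Taking quotients by $\mathsf G$ proves **part (3)**.

**The type factors through $\mathsf V/\!/\mathsf G$.** Let $v\in\mathsf V$. By the Hilbert–Mumford theorem [Ke, Theorem 1.4], there is a cocharacter $\lambda$ of $\mathsf G$ such that $v_0=\lim_{t\to0}\lambda(t)v$ exists and has a closed orbit. Each fibre of the quotient map contains one closed orbit. So it suffices to show that $v$ and $v_0$ have the same type.

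By Lemma 2.2(a), lift $\lambda$ to a maximal $F$-split torus whose apartment contains $x$. Lift $v$ to $X=X_0+X_+$, where $X_0$ has weight zero and lifts $v_0$, and $X_+$ has positive weights. At the point $y=x+\lambda$ we have $X_0\in V_{y,r}$ and $X_+\in V_{y,r+}$.

By part (1) at $y$, the groups $M_X$ and $M_{X_0}$ are conjugate. By Theorem B, these groups are the same whether formed at $x$ or at $y$. This completes **part (2)**. ∎

## 6. Tamely ramified groups

### Proof of Theorem C

For tamely ramified $G$, formula (2.2) and Lemma 2.3(a) show that the Moy–Prasad norm commutes with every finite scalar extension.

**Base change.** Let $K/F$ be finite. Let $A'$ and $M'$ be the groups $A_X$ and $M_X$ constructed over the ground field $K$. The group $(M_X)_K$ satisfies condition (i) over $K$. So it contains $M'$, and $(A_X)_K\subseteq A'$. It suffices to show that $\dim A'\le\dim A_X$.

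Choose a finite tame extension $L/K$ that contains $E$ and splits all tame $K$-tori of $G_K$. Enlarge $E$ to be the maximal tame subextension of $L/F$. By Theorem B this does not change $M_X$. Then
$$\omega(E^\times)=\omega(L^\times)\cap\mathbb Z_{(p)},$$
where $\mathbb Z_{(0)}=\mathbb Q$.

Let $S$ be a split maximal torus of $G_E$ whose apartment contains $x$, with the origin given by a Chevalley basis. The roots of $\mathsf G^L$ are the $\alpha$ with $\alpha(x)\in\omega(L^\times)$. Its subgroup $(\mathsf G^E)^\circ$ is generated by $\overline S$ and the root groups with $\alpha(x)\in\omega(E^\times)$.

Let $\Lambda$ be the image of
$$X^*(S)\oplus\mathbb Z\to\mathbb R/\mathbb Z_{(p)},\qquad(\chi,n)\mapsto\chi(x)-nr.$$
Let $D\subset\overline S\times\mathbb G_m$ be the diagonalizable subgroup scheme with character group $\Lambda$. The group $\Lambda$ has no torsion of order invertible in $k$. So $D$ is connected, though possibly nonreduced.

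Every weight $\chi$ of $\operatorname{gr}_rV(E)$ satisfies $\chi(x)-r\in\omega(E^\times)\subset\mathbb Z_{(p)}$. Thus $D$ fixes $v=\overline X$. By Proposition 3.2 over $L$, the reduction $B'$ of $A'_L$ commutes with $D$.

The identity component of the centralizer of $D$ in $\mathsf G^L$ is generated by $\overline S$ and the root groups with $\alpha(x)\in\omega(L^\times)\cap\mathbb Z_{(p)}$. This is $(\mathsf G^E)^\circ$. So $B'$ is a torus of $\mathsf G^E$. It is $v$-regular over $E$, since bijectivity can be checked after scalar extension. Hence $\dim A'=\dim B'\le\dim A_X$.

**The formula.** Let $Q=TU$ be a Borel subgroup of the split form of $G$ over $\mathbb Z$, and let $V^{\ge0}$ be the sum of $V^T$ and the positive root spaces. The map $G\times^QV^{\ge0}\to V$ is proper, and is surjective in characteristic zero. So it is surjective in every characteristic. This gives the form $X_0+X_+$ used in the statement.

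By base change, we may now assume that $T$ is $F$-split and $X=X_0+X_+$ over $F$. Conjugation by $U(F)$ preserves this form and does not change $X_0$. By the Iwasawa decomposition we may assume that $x$ lies in the apartment of $T$. Then $X_0,X_+\in V_{x,r}$.

Moving $x$ in a strictly dominant direction does not change $M_X$, and makes $X_+\in V_{x,r+}$. So we may assume $v=\overline{X_0}$. Then $M_X$ is conjugate to $M_{X_0}$, by Theorem A(1).

The maximal torus $\overline T$ fixes $v$. By Proposition 3.2 it commutes with $B_v$, so $B_v\subseteq\overline T$. In a Chevalley basis and its dual, $\delta_{X_0}:\mathfrak g_\alpha\to V_\alpha$ is multiplication by $\pm\langle\alpha,X_0\rangle$. So the nonzero weights in the kernel and cokernel of $\delta_v$ are exactly the elements of $\Phi_0$.

Hence $A_{X_0}$ is the largest subtorus of $T$ on which $\Phi_0$ is trivial. Its centralizer has roots $\Phi\cap\mathbb Q\Phi_0$. ∎

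### Proof of Corollary D

Let $F$ be the completed maximal unramified extension of $F_0$. Condition (i) is invariant under Frobenius, so $M_X$ descends to $F_0$.

Suppose $X'\in X+\mathfrak g^*(F_0)_{x,(-\rho)+}$. By Lemma 5.1, the elements of $G(F)_{x,0+}$ conjugating $M_X$ to $M_{X'}$ form a torsor under $M_X(F)_{x,0+}$. This torsor is Frobenius-stable. The group is connected and pro-unipotent, so Lang's theorem gives a fixed point. Thus the $G(F_0)$-class of $M_X$ is constant on the coset.

By Moy–Prasad [MP1, Theorem 5.2], [MP2], the cosets of any two unrefined minimal $K$-types of $\pi$ intersect after conjugation by $G(F_0)$. Apply Theorem B to an element of the intersection. ∎

## 7. Comparison with Yang's theorem

Assume the hypotheses of §1.1. Every torus of $G$ is then tame [F1], so every twisted Levi subgroup is a tame Levi subgroup.

**The strata agree.** Yang attaches to $v\in\mathsf V$ a homogeneous lift $X=f_{x,r}(v)$ in the twisted loop algebra. By [Y, Lemmas 3.11 and 3.12], his label for a semistable $v$ is the class of the twisted Levi subgroup $Z=Z_G(X_{\rm ss})$.

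By homogeneity, every nonzero eigenvalue of $\operatorname{ad}X$ has valuation exactly $r$. So condition (i) says that $X\in\mathfrak m$ and that $\operatorname{ad}X$ is invertible on $\mathfrak g/\mathfrak m$. The group $Z$ satisfies this, so $M_X\subseteq Z$. On the other hand, $\operatorname{Lie}M_X$ contains the generalized kernel of $\operatorname{ad}X$, which is $\operatorname{Lie}Z$. Hence $M_X=Z$.

The only difference is one of convention. Yang gives the unstable vectors a separate label $\diamond$, while we include them in the stratum of type $G$. On that stratum the isomorphism is the identity.

**The generic loci agree.** Let $M\ne G$. By the preceding comparison, applied to $M$, the primitive vectors of $\mathsf V_M$ are the sums $z+n$ with $z$ in the central summand and $n$ unstable. The operator $\operatorname{ad}n$ is nilpotent on $\operatorname{gr}\mathfrak m^\perp$ and commutes with $\operatorname{ad}z$. So $z+n$ is regular exactly when $z$ is, that is, when the homogeneous lift of $z$ has centralizer $M$. This is Yang's definition of the generic locus. Thus Theorem A(3) contains [Y, Theorem 3.19].

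**An example beyond these hypotheses.** Let $G=\mathrm{GL}_n$ with $n=mp^a$, where $p\nmid m$ and $a\ge1$. Let $x$ be the barycentre of an alcove and $r=1/n$. Then $\mathsf V\cong k^n$ is the sum of the simple affine root spaces. A vector $v$ with all coordinates nonzero is semistable, and it has a lift $X$ such that $X^n$ is a uniformizer of $F$.

The field $F'=F[X^{p^a}]$ is tame of degree $m$. Two eigenvalues of $X$ differ by an element of valuation greater than $r$ exactly when their ratio is a $p^a$-th root of unity. So the centralizer of $F'$ satisfies (i), and Theorem C gives
$$M_X=\operatorname{Res}_{F'/F}\mathrm{GL}_{p^a}.$$

The centre $F'$ of $\operatorname{Lie}M_X$ has no element of valuation $1/n$. So $v$ is generic for $M_X$, but is not the sum of a central vector and an unstable one.

For $n=p$, companion matrices of Eisenstein polynomials show that the lifts of this single $v$ generate every extension of $F$ of degree $p$. Their centralizers therefore do not single out a twisted Levi subgroup. This is why the definitions in §1.2 are needed once $p$ divides $\#W$.

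## References

* [Ad] J. Adler, *Refined anisotropic K-types and supercuspidal representations*, Pacific J. Math. 185 (1998).
* [BT] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local II*, Publ. Math. IHÉS 60 (1984).
* [CDT] T.-H. Chen, S. DeBacker, C.-C. Tsai, *Langlands parameters for Moy-Prasad types*, arXiv:2509.07780.
* [CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge, 2015.
* [F1] J. Fintzen, *Tame tori in p-adic groups and good semisimple elements*, arXiv:1801.04955.
* [F2] J. Fintzen, *Types for tame p-adic groups*, Ann. of Math. 193 (2021).
* [FS] J. Fintzen, D. Schwein, *Construction of tame supercuspidal representations in arbitrary residue characteristic*, arXiv:2501.18553.
* [Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).
* [KM] J.-L. Kim, F. Murnaghan, *Character expansions and unrefined minimal K-types*, Amer. J. Math. 125 (2003).
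* [KP] T. Kaletha, G. Prasad, *Bruhat–Tits theory: a new approach*, Cambridge, 2023.
* [MP1] A. Moy, G. Prasad, *Unrefined minimal K-types for p-adic groups*, Invent. Math. 116 (1994).
* [MP2] A. Moy, G. Prasad, *Jacquet functors and unrefined minimal K-types*, Comment. Math. Helv. 71 (1996).
* [NY] B. C. Ngô, Z. Yun, *Character sheaves on loop Lie algebras: polar partition*, arXiv:2506.14584.
* [Pr] G. Prasad, *Finite group actions on reductive groups and buildings and tamely-ramified descent in Bruhat–Tits theory*, Amer. J. Math. 142 (2020).
* [Ri] R. W. Richardson, *Conjugacy classes in Lie algebras and algebraic groups*, Ann. of Math. 86 (1967).
* [SGA3] M. Demazure, A. Grothendieck, *Schémas en groupes II*, Lecture Notes in Math. 152.
* [ST] L. Spice, C.-C. Tsai, *Jordan decompositions in Lie algebras and their duals*, arXiv:2601.07168.
* [Ta] Y. Takaya, *Characteristic-free approaches around Yu's construction*, arXiv:2605.03638.
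* [Y] D. Yang, *On Moy-Prasad quotients over Laurent series fields*, arXiv:2603.12623.
* [Yu] J.-K. Yu, *Construction of tame supercuspidal representations*, J. Amer. Math. Soc. 14 (2001).
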